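# Sharp rates for same-marginal Schrödinger bridges and for the iterated bridge scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Harchaoui, Mulcahy and Pal proved that the same-marginal Schrödinger bridge at temperature $\varepsilon$ is within $o(\varepsilon^2)$ of the stationary Langevin coupling in symmetrized relative entropy. Under the same hypotheses we prove the bound $o(\varepsilon^3)$, show that this exponent is optimal, and compute the exact limit at scale $\varepsilon^4$. We also prove that their iterated bridge scheme converges under hypotheses on the initial data alone. For the heat equation its order of convergence is exactly two.

## 1. Introduction

### Setting

Let $p_\varepsilon$ be the $N(0,\varepsilon I)$ density on $\mathbb R^d$. Write $\gamma=p_1$, $P_\varepsilon f=p_\varepsilon*f$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Matrices carry the Hilbert–Schmidt norm, and $H$ is relative entropy.

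Let $\rho$ be a positive density with finite second moment. Its Schrödinger bridge $\pi_\varepsilon$ minimizes $\frac12\int|x-y|^2d\pi+\varepsilon H(\pi|\rho\otimes\rho)$ among couplings of $\rho$ with itself. It is the unique coupling of the form
$$\pi_\varepsilon(x,y)=a(x)a(y)p_\varepsilon(y-x),\qquad aP_\varepsilon a=\rho,\tag{1}$$
and $\log(a/\rho)\in L^1(\rho)$ [9, Theorem 4.2]. Its barycentric projection is
$$B_{\rho,\varepsilon}(x)=E_{\pi_\varepsilon}[Y\mid X=x]=x+\varepsilon\nabla\log P_\varepsilon a(x).$$

For $\rho=e^{-g}$, let $\ell_\varepsilon$ be the law of $(X_0,X_\varepsilon)$, where $dX_t=-\frac12\nabla g(X_t)dt+dW_t$ and $X_0\sim\rho$. Put
$$J_\varepsilon=H(\ell_\varepsilon|\pi_\varepsilon)+H(\pi_\varepsilon|\ell_\varepsilon),\qquad U=\tfrac18|\nabla g|^2-\tfrac14\Delta g .$$
The following is Assumption 1 of [1], with subexponential tails weakened to finite moments.

**(A)** $g\in C^3$ and $g\to\infty$ at infinity. The function $U$ is bounded below and $\nabla U$ has polynomial growth. The density $\rho$ has finite entropy, finite Fisher information and finite moments of all orders.

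The iterated scheme of [1] approximates the Fokker–Planck equation
$$\partial_t\rho=\tfrac12\operatorname{div}(\nabla\rho+\rho\nabla h),\qquad\rho(0)=\rho_0.\tag{2}$$
For a parameter $\theta\neq0$ it reads
$$\sigma_k\propto(\rho_ke^h)^{-\theta},\qquad T_k=\mathrm{Id}+\theta^{-1}(B_{\sigma_k,\varepsilon}-\mathrm{Id}),\qquad\rho_{k+1}=(T_k)_\#\rho_k.\tag{3}$$
The *heat case* is $h=0$, $\theta=-1$, where $\rho_{k+1}=(2\,\mathrm{Id}-B_{\rho_k,\varepsilon})_\#\rho_k$. It originates in the work of Sander et al. [7] on doubly stochastic attention.

### Previous results

Theorem 1 of [1] gives $J_\varepsilon=o(\varepsilon^2)$. For the standard Gaussian on $\mathbb R$, a direct computation there gives $J_\varepsilon\sim\varepsilon^4/1152$. The sequel [2] deduces $B_{\rho,\varepsilon}=\mathrm{Id}+\frac\varepsilon2\nabla\log\rho+o(\varepsilon)$ in $L^2(\rho)$. Mulcahy and Pal extended the rate $o(\varepsilon^2)$ to manifolds [3], and the first-order barycentric expansion to unequal marginals [4]. To my knowledge, $o(\varepsilon^2)$ is the best known bound under (A).

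For smooth positive densities on the torus, Wormell and Reich [6] proved improved bias estimates for Sinkhorn-normalized diffusion maps. In that setting Yao, Kim and Schiebinger [5] expanded the Schrödinger potentials and cost to all orders. These results use compactness and higher regularity.

Theorems 4 and 5 of [1] give convergence of (3), without a rate, by *assuming* uniform regularity of all the iterates. Those assumptions are checked only in Gaussian examples, and [1] leaves open whether conditions on $\rho_0$ suffice. I know of no later convergence theorem for (3). A heat limit for a different, continuous-time attention model on the sphere appears in [8].

### New results

Set $K=\int|\nabla^2U|^2d\rho$ if the distributional Hessian of $U$ belongs to $L^2(\rho)$, and $K=\infty$ otherwise.

**Theorem 1.** Assume (A), and let $\varepsilon\downarrow0$.

**(a)** $J_\varepsilon=o(\varepsilon^3)$.

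**(b)** $\varepsilon^{-4}J_\varepsilon\to K/72\in(0,\infty]$. If $K<\infty$, then
$$H(\ell_\varepsilon|\pi_\varepsilon)\sim H(\pi_\varepsilon|\ell_\varepsilon)\sim\frac{\varepsilon^4}{144}\int|\nabla^2U|^2d\rho .$$

**(c)** The exponent in (a) is optimal. There is a strongly log-concave density on $\mathbb R$ satisfying (A) with $\limsup\varepsilon^{-3}\log^4(1/\varepsilon)J_\varepsilon>0$.

**(d)** $B_{\rho,\varepsilon}=\mathrm{Id}+\frac\varepsilon2\nabla\log\rho+\frac{\varepsilon^2}2\nabla U+o(\varepsilon^2)$ in $L^2(\rho)$.

For the standard Gaussian on $\mathbb R$ we have $U''=1/4$, so (b) recovers the constant $1/1152$.

Let $\mathcal C$ be the class of smooth functions whose derivatives of every positive order are bounded. Let $W_\infty\ge W_2$ denote the usual Wasserstein distances.

**Theorem 2.** Let $h,\log\rho_0\in\mathcal C$, and suppose that $\rho_0$ and $(\rho_0e^h)^{-\theta}$ are integrable against $\langle x\rangle^2$. Fix $t_*>0$ and $m\in\mathbb N$. There are $C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $k\varepsilon\le t_*$, the scheme (3) is well defined and
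$$\Big\|\log\frac{\rho_k}{\rho(k\varepsilon)}\Big\|_{C^m(\mathbb R^d)}+W_\infty\big(\rho_k,\rho(k\varepsilon)\big)\le C\varepsilon^p .\tag{4}$$
Here $p=1$ in general and $p=2$ in the heat case. The constants depend only on $d,\theta,t_*,m$ and the bounds on the derivatives of $h$ and $\log\rho_0$.

In the heat case, moreover,
$$\int|x|^2\big(\rho_k-\rho(k\varepsilon)\big)dx=-\frac{\varepsilon^2}8\int_0^{k\varepsilon}\!\!\int|\nabla^2\log\rho(t)|^2\rho(t)\,dx\,dt+O(\varepsilon^3).\tag{5}$$
Hence $\max_{k\varepsilon\le t_*}W_2(\rho_k,\rho(k\varepsilon))\asymp\varepsilon^2$ for every such $\rho_0$.

No convexity is assumed. In the heat case the theorem covers $\lambda\propto e^{-\langle x\rangle}$, logistic densities, Student densities of finite variance, and their convolutions with any law of finite variance. Write $\lambda_\delta=\delta^{-d}\lambda(\cdot/\delta)$.

**Corollary 3.** For each $t_*$ there is a function $\delta(\varepsilon)\to0$ with the following property. The heat scheme started from $\mu*\lambda_{\delta(\varepsilon)}$ satisfies $\max_{k\varepsilon\le t_*}W_2(\rho_k,P_{k\varepsilon}\mu)\to0$, uniformly over all probability measures $\mu$ with finite second moment.

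Some smoothing is necessary here, because Dirac masses are fixed points of the scheme. Theorem 1 allows Gaussian tails, but Theorem 2 does not; see the final remark.

Notation introduced in Section 2 or Section 3 is local to that section. Throughout, $\varepsilon$ is small.

## 2. Proof of Theorem 1

We drop the subscript $\varepsilon$. Let $\psi=\sqrt\rho$, so that $\Delta\psi=2U\psi$. Fix $n\ge1$ with $|U|+|\nabla U|\le C\langle x\rangle^n$. We often use the coordinates $(x,z)$, where $y=x+\sqrt\varepsilon z$. In these coordinates the measure
$$\mu=\rho(x)p_\varepsilon(y-x)\,dx\,dy=\rho(x)\gamma(z)\,dx\,dz$$
does not depend on $\varepsilon$.

Let $\beta$ be a standard Brownian bridge on $[0,1]$, with expectation $E$, and put $\omega_s=sz+\beta_s$. Girsanov's formula [1, §2.1] states that
$$\ell(x,y)=\psi(x)\psi(y)p_\varepsilon(y-x)e^{-c(x,y)},\qquad c=-\log Ee^{-V},\qquad V=\varepsilon\int_0^1U(x+\sqrt\varepsilon\omega_s)\,ds.$$
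By Jensen's inequality, $\varepsilon\inf U\le c\le EV$. Thus $c$ has polynomial growth, uniformly in $\varepsilon$, and $d\ell/d\mu\to1$ locally uniformly in $(x,z)$.

### 2.1 Two entropy inequalities

Put $A=H(\ell|\pi)$, $A'=H(\pi|\ell)$, and
$$r=c-\tfrac\varepsilon2\big(U(x)+U(y)\big),\qquad m=\tfrac13(\pi+2\ell),\qquad v=\int r^2dm .$$
We have $\log(\pi/\ell)=c+\varphi(x)+\varphi(y)$ with $\varphi=\log(a/\psi)\in L^1(\rho)$. As observed in [1], functions of one variable cancel against a difference of couplings. Hence $J=\int r\,d(\pi-\ell)$.

The classical inequality $t\log t-t+1\ge\frac{3(t-1)^2}{2(t+2)}$ gives $\int(\pi-\ell)^2/m\le2A'$. By Cauchy–Schwarz,
$$J^2\le2A'v,\qquad\text{and so}\qquad J\le2v.\tag{6}$$

For any coupling $\tilde\pi$ we also have $\int\log(\pi/\ell)\,d\tilde\pi=-A+\int c\,d(\tilde\pi-\ell)$. Since $H(\tilde\pi|\pi)\ge0$, this gives
$$A\ge\int c\,d(\tilde\pi-\ell)-H(\tilde\pi|\ell).\tag{7}$$

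### 2.2 A pointwise bound on the bridge

Let $R=\varepsilon^{-1/(8n)}$ and $G=\{|x|\le R,\ |y-x|\le\varepsilon^{1/4}\}$.

Harnack's inequality [10, Theorem 8.20] says that a positive solution of $\Delta\psi=q\psi$ on $B(x,4t)$, with $t^2\sup|q|\le1$, varies by at most a dimensional factor on $B(x,t)$. Since $|U|\le C\varepsilon^{-1/8}$ on $B_{4R}$, we get
$$C^{-1}\le\psi(y)/\psi(x)\le C\qquad\text{for }|x|\le3R,\ |y-x|\le2\varepsilon^{1/4}.\tag{8}$$
Chaining (8) from the origin gives $\psi\ge\exp(-C\varepsilon^{-3/8})$ on $B_{3R}$.

**Lemma 4.** On $G$ we have $\pi+\ell\le C\mu$. For every $N$,
$$\int_{G^c}\langle x\rangle^N\langle y\rangle^Nd(\pi+\ell)=O(\varepsilon^N).$$

*Proof.* Tile $\mathbb R^d$ by cubes $D$ of side $\sqrt\varepsilon$. From (1) and $\pi(D\times D)\le\rho(D)$ we get
$$\int_Da\le C\varepsilon^{d/4}\rho(D)^{1/2}.$$
Let $|x|\le3R$. If $D$ meets $B(x,\varepsilon^{1/4})$, then (8) gives $\int_Da\le C\varepsilon^{d/2}\psi(x)$. These cubes therefore contribute at most $C\psi(x)$ to $P_\varepsilon a(x)$. The other cubes contribute at most $C\varepsilon^{-d/4}\exp(-\varepsilon^{-1/2}/4)\le\psi(x)$.

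So $P_\varepsilon a\le C\psi$ on $B_{3R}$, and $a=\rho/P_\varepsilon a\ge\psi/C$ there. By (8) again, $P_\varepsilon a\ge\psi/C$ on $B_{2R}$, whence $a\le C\psi$ on $B_{2R}$. Therefore
$$\pi+\ell\le C\psi(x)\psi(y)p_\varepsilon(y-x)\quad\text{on }B_{2R}\times B_{2R}.\tag{9}$$
Together with (8), this proves the first claim.

The set where $|x|>R$ or $|y|>R$ has $(\pi+\ell)$-mass at most $4\rho(B_R^c)$. On the rest of $G^c$, use (9), the bound $2\psi(x)\psi(y)\le\rho(x)+\rho(y)$, and the Gaussian tail estimate. Both masses are smaller than every power of $\varepsilon$. Cauchy–Schwarz and the finiteness of all moments give the second claim. ∎

### 2.3 The size of the remainder

**Lemma 5.** We have $v=o(\varepsilon^3)$. If $K<\infty$, then $\varepsilon^{-4}v\to K/72$.

*Proof.* By Lemma 4 we may restrict the integral defining $v$ to $G$. On $G$ we have $EV\le1$ and $V\ge-1$. Comparing $U(x+\sqrt\varepsilon\omega_s)$ with $U(x+\sqrt\varepsilon sz)$ gives $\operatorname{Var}V\le C\varepsilon^3\langle x\rangle^{2n}$ there. Since $e^t\le1+t+4t^2$ for $t\le2$,
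$$0\le EV-c=\log Ee^{EV-V}\le C\varepsilon^3\langle x\rangle^{2n}\quad\text{on }G.\tag{10}$$

Define
$$D_\varepsilon(x,w)=\varepsilon^{-1}\big[U(x+\sqrt\varepsilon w)-U(x)-\sqrt\varepsilon\,\nabla U(x)\cdot w\big].$$
Because $\int_0^1E\omega_s\,ds=z/2$, the constant and linear terms cancel in $r$. On $G$ this leaves
$$\varepsilon^{-2}r=\int_0^1ED_\varepsilon(x,\omega_s)\,ds-\tfrac12D_\varepsilon(x,z)+O(\varepsilon\langle x\rangle^{2n}).\tag{11}$$
As $U\in C^1$, we have $\sqrt\varepsilon D_\varepsilon\to0$ pointwise. Also
$$\sqrt\varepsilon\,|D_\varepsilon(x,w)|\le C\langle x\rangle^n\langle w\rangle^{n+1}.\tag{12}$$
Since $m\le C\mu$ on $G$, dominated convergence gives $v=o(\varepsilon^3)$.

Now let $K<\infty$. By (8), the maps $f\mapsto1_{B_R}f(\cdot+b)$ with $|b|\le\varepsilon^{1/4}$ are uniformly bounded on $L^2(\rho)$. By density of $C_c$, they converge strongly to the identity, uniformly in such $b$. For each $w$ and almost every $x$,
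$$D_\varepsilon(x,w)=\int_0^1(1-t)\,\nabla^2U(x+t\sqrt\varepsilon w)[w,w]\,dt .$$
Hence $1_{B_R}D_\varepsilon(\cdot,w)\to\frac12\nabla^2U[w,w]$ in $L^2(\rho)$.

The $L^2(\rho)$ norm of $1_{B_R}D_\varepsilon(\cdot,w)$ is at most $C|w|^2$ when $|w|\le\varepsilon^{-1/4}$. Otherwise it is at most $C\langle w\rangle^{n+3}$, by (12). We may thus pass to the limit in (11), by Jensen's inequality and dominated convergence. Since $\int_0^1E\,\omega_s\omega_s^Tds=\frac13zz^T+\frac16I$, we obtain
$$1_G\,\varepsilon^{-2}r\to-\tfrac1{12}\nabla^2U(x):(zz^T-I)\quad\text{in }L^2(\mu).$$
For a symmetric matrix $M$ we have $\int(M:(zz^T-I))^2\gamma\,dz=2|M|^2$. So the limit has squared norm $K/72$.

Finally, $J\to0$ by (6) and the first part. Pinsker's inequality then shows that $1_G\,dm/d\mu\to1$ in $\mu$-measure. This density is bounded by Lemma 4, so $\varepsilon^{-4}v\to K/72$. ∎

Lemma 5 and (6) prove **(a)**.

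### 2.4 The lower bound and part (b)

Let $M\in C_c^\infty$ be a symmetric matrix field and let $\eta\in C_c^\infty(\mathbb R^d)$. Consider the signed measure
$$\nu=\varepsilon^{1-d/2}\sum_{i,j}\partial_{x_i}\partial_{y_j}\Big[M_{ij}(x)\,\eta\Big(\frac{y-x}{\sqrt\varepsilon}\Big)\Big]dx\,dy=\big[-M:\nabla^2\eta+\sqrt\varepsilon\operatorname{div}M\cdot\nabla\eta\big]dx\,dz .$$
Both its marginals vanish, and $|\nu|\le C\ell$. So $\ell+\tau\nu$ is a coupling for small $|\tau|$.

Note that $x+\sqrt\varepsilon\omega_s=(1-s)x+sy+\sqrt\varepsilon\beta_s$. Replace $c$ by $EV$ using (10), and integrate by parts in $x$ and $y$. Then integrate by parts twice in $x$ at fixed $z$. The result is
$$\int c\,d\nu=\varepsilon^2\int_0^1s(1-s)\,E\!\iint U(x+\sqrt\varepsilon\omega_s)\operatorname{div}\operatorname{div}M(x)\,\eta(z)\,dx\,dz\,ds+O(\varepsilon^3).\tag{13}$$
The integrations by parts are justified by mollifying $U$, since no derivative of $U$ remains. The error constant depends only on the support of $\nu$ in the $(x,z)$ coordinates and on a bound for its density there.

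Apply (7) to $\ell+\varepsilon^2\nu$. This gives
$$\liminf\varepsilon^{-4}A\ge\frac16\int\eta\int U\operatorname{div}\operatorname{div}M-\frac12\iint\frac{(M:\nabla^2\eta)^2}{\rho(x)\gamma(z)}\,dx\,dz.$$
Take $\eta=\chi(\cdot/L)\gamma$, with $\chi$ a smooth cutoff equal to $1$ near $0$, and let $L\to\infty$. Then
$$\liminf\varepsilon^{-4}A\ge\sup_M\Big\{\frac16\int U\operatorname{div}\operatorname{div}M-\int\frac{|M|^2}\rho\Big\}=\frac K{144}.\tag{14}$$
Indeed, by the Riesz theorem the supremum is finite exactly when $\nabla^2U\in L^2(\rho)$. In that case it is approached as $M\to\rho\nabla^2U/12$ in $L^2(\rho^{-1}dx)$. This proves (b) when $K=\infty$.

Next, $K>0$. Otherwise $U$ is affine and bounded below, hence constant. The Fourier transform then shows that $\Delta\psi=2U\psi$ has no nonzero solution in $L^2(dx)$, a contradiction.

Let $K<\infty$. By (14), $\pi\neq\ell$, so $A'>0$. By (6),
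$$0\le(A-A')^2=J^2-4AA'\le2A'(v-2A).$$
Thus $A\le v/2$, and Lemma 5 and (14) give $\varepsilon^{-4}A\to K/144$. Now $v-2A=o(\varepsilon^4)$ and $A'\le2v=O(\varepsilon^4)$. The same display therefore gives $A-A'=o(\varepsilon^4)$. This proves **(b)**.

### 2.5 Part (c)

Take $d=1$ and
$$g(x)=\frac{x^2}2+\sum_{i\ge1}i^{-2}8^{-i}\cos(2^ix)+\text{const}.$$
Then $g''$ lies between two positive constants, and $g'''$ is continuous and bounded. So (A) holds. Moreover
$$U=U_0+\tfrac14\sum_ii^{-2}2^{-i}\cos(2^ix),$$
where $U_0=(g'^2-2)/8$ satisfies $|U_0''|\le C\langle x\rangle$.

Let $\eta\ge0$ be smooth, supported in $[-1,1]$, with integral one. Put $\varepsilon=4^{-j}$ and $M(x)=\eta(x)\cos(2^jx)$. Since $M$ and $\sqrt\varepsilon M'$ are bounded, both (13) and the bound $|\nu|\le C\ell$ hold uniformly in $j$. Integrating by parts termwise gives
$$\begin{aligned}\int U(x+2^{-j}w)M''(x)\,dx&=O(\langle w\rangle)-\frac14\sum_i\frac{2^i}{i^2}\int\cos(2^ix+2^{i-j}w)\cos(2^jx)\,\eta(x)\,dx\\&=O(\langle w\rangle)-\frac{2^j}{8j^2}\cos w .\end{aligned}$$
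The last step uses the rapid decay of $\hat\eta$ and the bound $|2^i-2^j|\ge2^{\max(i,j)-1}$ for $i\ne j$.

For $|z|\le1$, the quantity $E\cos\omega_s=\cos(sz)e^{-s(1-s)/2}$ is bounded below by a positive constant. So (13) gives $|\int c\,d\nu|\ge\varepsilon^{3/2}/(Cj^2)$ for large $j$. By (7), $A\ge\tau\int c\,d\nu-C\tau^2$ for small $|\tau|$. Optimizing in $\tau$ yields $A\ge\varepsilon^3/(Cj^4)$, which proves **(c)**.

### 2.6 Part (d)

Let $\bar B(x)$ be the conditional mean of $X_\varepsilon$ given $X_0=x$. Then
$$(B_{\rho,\varepsilon}-\bar B)(x)=\rho(x)^{-1}\int(y-x)(\pi-\ell)\,dy.$$
On $G$, use Cauchy–Schwarz with the weight $m\le C\mu$. On $G^c$, use Jensen's inequality and Lemma 4. This gives
$$\|B_{\rho,\varepsilon}-\bar B\|_{L^2(\rho)}^2\le C\varepsilon\int\frac{(\pi-\ell)^2}m+O(\varepsilon^5)\le C\varepsilon J+O(\varepsilon^5)=o(\varepsilon^4).$$

Let $b=\frac12\nabla\log\rho\in L^2(\rho)$, and let $L=\frac12\Delta+b\cdot\nabla$ be the Langevin generator. Since $U=\frac12(\operatorname{div}b+|b|^2)$, we have $Lb=\nabla U\in L^2(\rho)$. Testing this equation against $\chi^2b\rho$, for a cutoff $\chi$, gives
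$$\int\chi^2|\nabla b|^2d\rho\le4\int\big(\chi^2|b||\nabla U|+|\nabla\chi|^2|b|^2\big)d\rho.$$
Hence $\nabla b\in L^2(\rho)$, and the stochastic integral in Itô's formula for $b(X_t)$ is a martingale. Therefore
$$\bar B=\mathrm{Id}+\varepsilon b+\int_0^\varepsilon(\varepsilon-t)\,e^{tL}\nabla U\,dt.$$
Strong continuity of the semigroup on $L^2(\rho)$ proves **(d)**. ∎

## 3. Proof of Theorem 2

The argument of [1] compares (3) with the explicit Euler scheme. The linearization of that scheme at a constant density has the unbounded Fourier multiplier $1-\varepsilon|\xi|^2/2$. We linearize (3) itself, whose multiplier is
$$1-\frac{\varepsilon|\xi|^2}{1+e^{\varepsilon|\xi|^2/2}}\in[0,1].\tag{15}$$
From this we derive a nonlinear stability estimate without loss of derivatives, in Kato's uniformly local Sobolev spaces [12]. We then compare the iterates with a corrected exact solution, following Strang [11].

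A subset of $\mathcal C$ is *bounded* if each derivative of positive order is uniformly bounded on it. Below, $u$ and $w$ range over bounded subsets. Constants and smallness thresholds for $\varepsilon$ depend only on these sets and on $d,h,\theta,s$.

### 3.1 Norms

Put $\chi_y(x)=e^{-\langle x-y\rangle}$ and
$$\|f\|_s=\sup_y\Big(\sum_{|\alpha|\le s}\|\chi_y\partial^\alpha f\|_{L^2}^2\Big)^{1/2}.$$
This norm is translation invariant, and $\|f\|_s\le C\|f\|_{C^s}$.

Fix an integer $s\ge d+2$. By Sobolev embedding, $\|f\|_{C^j}\le C\|f\|_s$ for $j<s-d/2$, and in particular for $j\le(s+1)/2$. Consequently $\|fg\|_s\le C\|f\|_s\|g\|_s$. The same product inequality holds, uniformly in $\varepsilon$, for
$$\|f\|_*=\|f\|_s+\sqrt\varepsilon\|\nabla f\|_s+\varepsilon\|\nabla^2f\|_s.$$
We write $O_s$ and $O_*$ for bounds in these norms.

**Lemma 6.** Let $T=\mathrm{Id}+\varepsilon V$, with $V\in C_b^\infty$ and $\|V\|_s\le C$. Then $T$ is a diffeomorphism, and for $f\in C_b^\infty$,
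$$(1-C\varepsilon)\|f\|_s\le\|f\circ T\|_s\le(1+C\varepsilon)\|f\|_s,\qquad\|f\circ T-f\|_s\le C\varepsilon\|f\|_{s+1}.$$

*Proof.* Since $\|V\|_{C^1}\le C$, the map $T$ is a diffeomorphism. Both $\det\nabla T$ and $(\chi_y\circ T)/\chi_y$ equal $1+O(\varepsilon)$. Hence
$$\|\chi_y\,(\partial^\alpha f)\circ T\|_{L^2}=(1+O(\varepsilon))\|\chi_y\partial^\alpha f\|_{L^2}.$$

For $|\alpha|\ge1$, the difference $\partial^\alpha(f\circ T)-(\partial^\alpha f)\circ T$ is a sum of terms
$$\varepsilon^j\,(\nabla^{n_0}f\circ T)\,\nabla^{n_1}V\cdots\nabla^{n_j}V,$$
with $j\ge1$, all $n_i\ge1$, and $\sum_{i=0}^j(n_i-1)\le s-1$. At most one $n_i$ exceeds $(s+1)/2$. Estimate a factor of highest order in weighted $L^2$ and the others in $L^\infty$. Each term is then $O(\varepsilon\|f\|_s)$, which proves the first claim.

The second claim follows from $f\circ T-f=\varepsilon\int_0^1V\cdot(\nabla f)\circ(\mathrm{Id}+t\varepsilon V)\,dt$. ∎

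### 3.2 Conjugated convolutions

Call a smooth kernel $n$ *good* if each of its derivatives is $O(e^{-a|z|})$ for every $a<1$. For $w\in\mathcal C$ define
$$n^wf(x)=\int n(z)\,e^{w(x+\sqrt\varepsilon z)-w(x)}f(x+\sqrt\varepsilon z)\,dz .$$
Thus $n^0$ is a convolution, and $n^wf=e^{-w}n^0(e^wf)$. Taylor's formula gives
$$\big\|e^{w(\cdot+\sqrt\varepsilon z)-w}-1-\sqrt\varepsilon\,z\cdot\nabla w\big\|_{C^s}\le C\varepsilon e^{|z|/2}.$$
By Minkowski's inequality, $n^w$ is uniformly bounded for $\|\cdot\|_s$ and on $L^2(dx)$. In both operator norms,
$$n^w=n^0+\sqrt\varepsilon\,\nabla w\cdot(zn)^0+O(\varepsilon).\tag{16}$$
Differentiating the kernel gives
$$\sqrt\varepsilon\,\nabla(n^wf)=-(\nabla n)^wf-\sqrt\varepsilon\,(\nabla w)\,n^wf.\tag{17}$$
Applying (17) twice shows that $\|n^wf\|_*\le C\|f\|_s$.

Define the even kernel $\kappa$ by $\hat\kappa(\xi)=(1+e^{\xi\cdot\xi/2})^{-1}$. A zero $\xi+i\eta$ of the denominator requires $|\xi|=|\eta|$ and $|\xi\cdot\eta|\ge\pi$. So $\hat\kappa$ is holomorphic, with Gaussian decay, on the tube $|\eta|\le1$. Shifting the contour shows that $\kappa$ is good.

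Let $M=1+(\Delta\kappa)^0$. Its multiplier is (15), which lies in $[0,1]$ because $te^{-t/2}\le2/e$.

**Lemma 7.** Let $A=\sqrt\varepsilon\sum_jb_jn_j^0$ be a finite sum, where the $n_j$ are fixed odd good kernels and the $b_j$ are bounded in $C_b^\infty$. Then $\|(M+A)f\|_s\le(1+C\varepsilon)\|f\|_s$ for $f\in C_b^\infty$.

*Proof.* First work in $L^2(dx)$. There $\|A\|\le C\sqrt\varepsilon$. Each $n_j^0$ is antisymmetric and each $b_j$ is Lipschitz, so
$$A+A^*=\sqrt\varepsilon\sum_j[b_j,n_j^0]=O(\varepsilon).$$
Since $0\le M\le1$,
$$\begin{aligned}\|(M+A)f\|^2&=\|Mf\|^2-2\langle(1-M)f,Af\rangle+2\langle f,Af\rangle+\|Af\|^2\\&\le\|Mf\|^2+\|(1-M)f\|^2+C\varepsilon\|f\|^2\le(1+C\varepsilon)\|f\|^2.\end{aligned}$$

Next, $\chi_yn^0f=n^{w}(\chi_yf)$ for $w=\langle\cdot-y\rangle$. By (16),
$$\chi_y(M+A)f=(M+\tilde A+O(\varepsilon))(\chi_yf),\qquad\tilde A=A+\sqrt\varepsilon\,\nabla w\cdot(z\Delta\kappa)^0 .$$
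The operator $\tilde A$ has the same form as $A$. Hence $\|\chi_y(M+A)f\|_{L^2}\le(1+C\varepsilon)\|\chi_yf\|_{L^2}$, uniformly in $y$.

Finally, $\partial^\alpha$ commutes with $M$. The commutator $[\partial^\alpha,A]f$ is a sum of bounded functions times $\sqrt\varepsilon\,n_j^0\partial^\beta f$, with $|\beta|\le s-1$. Since $\int n_j=0$, we have $\|n_j^0\partial^\beta f\|_0\le C\sqrt\varepsilon\|f\|_s$. So the commutators contribute $O(\varepsilon\|f\|_s)$. ∎

### 3.3 The Schrödinger system

Put $Q=\gamma^w=e^{-w}P_\varepsilon e^w$ and $S=\kappa^w$. The identity $\kappa+\gamma*\kappa=\gamma$ gives
$$(1+Q)^{-1}=1-S,\qquad Q(1-S)=(1-S)Q=S.\tag{18}$$
Let $U_w=\frac12(\Delta w+|\nabla w|^2)$. Expand $t\mapsto P_t(e^w)$ and $t\mapsto P_t(e^wU_w)$ by Taylor's formula. In every $C^m$ norm this gives
$$Q1=1+\varepsilon U_w+O(\varepsilon^2),\qquad QU_w=U_w+O(\varepsilon).\tag{19}$$

**Lemma 8.** For $g\in C_b^\infty$ with $\|g\|_s\le|\theta|\varepsilon$, the equation $e^\phi=Q(e^{g-\phi})$ has a solution $\phi[g]\in C_b^\infty$ satisfying
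$$\phi[g]=O_*(\varepsilon),\qquad\phi[0]=\tfrac\varepsilon2U_w+O_s(\varepsilon^2),\qquad\phi[g]-\phi[0]=Sg+O_*(\varepsilon\|g\|_s).$$

*Proof.* Let $N(t)=e^t-1-t$. By (18), the equation is equivalent to
$$\phi=(1-S)\big[Q1-1+Qg+QN(g-\phi)-N(\phi)\big].$$
On $\|\cdot\|_s$-balls of radius $O(\varepsilon)$, the map $N$ has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. The contraction principle therefore gives a solution $\phi[g]=O_s(\varepsilon)$.

By (18) and (19), $(1-S)U_w=\frac12U_w+O_s(\varepsilon)$. This yields the formula for $\phi[0]$. Subtracting the equations for $g$ and for $0$ gives
$$\delta:=\phi[g]-\phi[0]=Sg+O_s(\varepsilon\|g\|_s).$$

Now use $\|Qf\|_*\le C\|f\|_s$. It gives $e^{\phi[g]}=Q(e^{g-\phi[g]})=1+O_*(\varepsilon)$ and, by (18),
$$e^{\phi[g]}-e^{\phi[0]}=Q\big(g-\delta+O_s(\varepsilon\|g\|_s)\big)=Sg+O_*(\varepsilon\|g\|_s).$$
Taking logarithms in the algebra $\|\cdot\|_*$ gives the two remaining estimates. Smoothness holds because $Q$ maps bounded functions into $C_b^\infty$. ∎

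### 3.4 One step of the scheme

For $u\in\mathcal C$ put $w=-\theta(u+h)/2$. Call $u$ *admissible* if $\int\langle x\rangle^2e^{2w}<\infty$. Adding an element of $C_b^\infty$ preserves admissibility.

Let $u$ be admissible, and let $f\in C_b^\infty$ satisfy $\|f\|_s\le\varepsilon$. Put $g=-\theta f$ and $a=e^{w+g-\phi[g]}$. Then $P_\varepsilon a=e^{w+\phi[g]}$, so
$$aP_\varepsilon a=e^{2w+g}=(e^{u+f}e^h)^{-\theta}.$$
By uniqueness in (1), a constant multiple of $a$ defines the bridge of the corresponding normalized density. Hence the map that (3) assigns to the density $e^{u+f}$ is
$$T_{u+f}=\mathrm{Id}+\varepsilon\theta^{-1}\nabla\big(w+\phi[-\theta f]\big).\tag{20}$$
In particular, this map does not depend on $s$.

By Lemma 8 it has the form $\mathrm{Id}+\varepsilon V$, with $V\in C_b^\infty$ and $\|V\|_{s+1}\le C$. So it is a diffeomorphism. The new log-density $\Phi(u+f)$ is determined by
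$$\Phi(u+f)\circ T_{u+f}=u+f-\log\det\nabla T_{u+f},\tag{21}$$
and it differs from $u$ by an element of $C_b^\infty$.

For $f=0$ and every $s$, Lemma 8 gives
$$T_u=\mathrm{Id}-\frac\varepsilon2\nabla(u+h)+\frac{\varepsilon^2}{2\theta}\nabla U_w+O_s(\varepsilon^3).\tag{22}$$
Taylor expansion of (21) then gives
$$\Phi(u)=u+\varepsilon F(u)+\varepsilon^2F_2(u)+O_s(\varepsilon^3),\qquad F(u)=\tfrac12\Delta(u+h)+\tfrac12\nabla u\cdot\nabla(u+h).\tag{23}$$
Here $F_2(u)$ is a fixed polynomial in derivatives of positive order of $u$ and $h$.

**Proposition 9 (stability).** If $u$ is admissible, $f\in C_b^\infty$ and $\|f\|_s\le\varepsilon$, then
$$\|\Phi(u+f)-\Phi(u)\|_s\le(1+C\varepsilon)\|f\|_s,\qquad\|T_{u+f}-T_u\|_\infty\le C\varepsilon\|f\|_s.$$

*Proof.* By (20) and Lemma 8,
$$T_{u+f}-T_u=-\varepsilon\nabla q,\qquad q=Sf+O_*(\varepsilon\|f\|_s).$$
In particular $\|q\|_*\le C\|f\|_s$, which gives the second estimate.

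Put $v=\Phi(u)$ and $f^+=\Phi(u+f)-v$. By (21),
$$f^+\circ T_{u+f}=f-(v\circ T_{u+f}-v\circ T_u)-(\log\det\nabla T_{u+f}-\log\det\nabla T_u).$$
The first bracket equals
$$-\varepsilon\nabla q\cdot\int_0^1(\nabla v)\circ(T_u-t\varepsilon\nabla q)\,dt.$$
By Lemma 6 and (23), the integral is $\nabla u+O_s(\varepsilon)$. Both Jacobian matrices are $I+O_s(\varepsilon)$, and they differ by $-\varepsilon\nabla^2q=O_s(\|f\|_s)$. So the second bracket is $-\varepsilon\Delta q+O_s(\varepsilon\|f\|_s)$. Therefore
$$f^+\circ T_{u+f}=f+\varepsilon(\Delta+\nabla u\cdot\nabla)Sf+O_s(\varepsilon\|f\|_s).$$

Apply (17) and then (16). In operator norm for $\|\cdot\|_s$,
$$\begin{aligned}1+\varepsilon(\Delta+\nabla u\cdot\nabla)S&=1+(\Delta\kappa)^w+\sqrt\varepsilon\,\nabla(2w-u)\cdot(\nabla\kappa)^w+O(\varepsilon)\\&=M+\sqrt\varepsilon\,\big[\nabla w\cdot(z\Delta\kappa)^0+\nabla(2w-u)\cdot(\nabla\kappa)^0\big]+O(\varepsilon).\end{aligned}$$
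The kernels $z\Delta\kappa$ and $\nabla\kappa$ are odd. Lemma 7 gives $\|f^+\circ T_{u+f}\|_s\le(1+C\varepsilon)\|f\|_s$, and Lemma 6 removes the composition. ∎

### 3.5 Convergence

We use the following standard consequence of the Feynman–Kac formula. An equation $\partial_tv=\frac12\Delta v+b\cdot\nabla v+cv+f$, with coefficients and data in $C_b^\infty$, has a unique solution in $C_b^\infty([0,t_*]\times\mathbb R^d)$. The bounds on the solution depend only on $t_*$ and the bounds on the coefficients and data.

**The exact solution.** Let $u_0=\log\rho_0$. The solution of (2) is $\rho(t)=\rho_0\zeta(t)$, where
$$\partial_t\zeta=\tfrac12\Delta\zeta+\nabla(u_0+h/2)\cdot\nabla\zeta+F(u_0)\zeta,\qquad\zeta(0)=1.$$
Thus $\zeta\in C_b^\infty$ and $e^{-Ct}\le\zeta\le e^{Ct}$. Hence $u(t)=\log\rho(t)$ is admissible, stays in a bounded subset of $\mathcal C$, and solves $\partial_tu=F(u)$. The flow $X_{t,t'}$ of the vector field $-\frac12\nabla(u+h)$ pushes $\rho(t)$ to $\rho(t')$.

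**The corrector.** Let $v$ solve
$$\partial_tv=\tfrac12\Delta v+\nabla(u+h/2)\cdot\nabla v+F_2(u)-\tfrac12\partial_t^2u,\qquad v(0)=0,$$
and put $\tilde u=u+\varepsilon v$. The first two terms on the right form the linearization of $F$ at $u$. Matching powers of $\varepsilon$ in (23) therefore gives
$$\Phi(\tilde u(t))=\tilde u(t+\varepsilon)+O_s(\varepsilon^3).\tag{24}$$

In the heat case $v=0$. To see this, note that $w=u/2$ and $U_w=\frac14\Delta u+\frac18|\nabla u|^2$. As observed in [1], the flow has acceleration
$$-\tfrac12\nabla\partial_tu+\tfrac14\nabla^2u\,\nabla u=-\nabla U_w .$$
So (22) says that $T_{u(t)}=X_{t,t+\varepsilon}+O_s(\varepsilon^3)$ for every $s$. Then (21) gives $\Phi(u(t))=u(t+\varepsilon)+O_s(\varepsilon^3)$. Hence $F_2(u)=\frac12\partial_t^2u$, and $v=0$.

**The induction.** Put $f_k=\log\rho_k-\tilde u(k\varepsilon)$, so that $f_0=0$. Suppose that $f_k\in C_b^\infty$ and $\|f_k\|_s\le\varepsilon$. Then the next step is well defined, and $f_{k+1}\in C_b^\infty$. Proposition 9 and (24) give
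$$\|f_{k+1}\|_s\le(1+C\varepsilon)\|f_k\|_s+C\varepsilon^3 .$$
It follows that $\|f_k\|_s\le e^{Ct_*}\varepsilon^2$ for $k\varepsilon\le t_*$. For small $\varepsilon$ this is less than $\varepsilon$, so the induction closes.

Since $\log(\rho_k/\rho(k\varepsilon))=f_k+\varepsilon v(k\varepsilon)$, choosing $s>m+d/2$ proves the density estimate in (4).

**The Wasserstein estimate.** Proposition 9, (22) and the heat computation above give
$$\|T_k-X_{k\varepsilon,(k+1)\varepsilon}\|_\infty\le C\varepsilon^{p+1}.$$
The maps $X_{t,t+\varepsilon}$ are $(1+C\varepsilon)$-Lipschitz. Hence
$$\|T_{k-1}\circ\cdots\circ T_0-X_{0,k\varepsilon}\|_\infty\le C\varepsilon^p.$$
These two maps push $\rho_0$ to $\rho_k$ and to $\rho(k\varepsilon)$ respectively. This completes the proof of (4).

### 3.6 Optimality in the heat case

Let $(X,Y)$ have the law of the bridge of $\rho_k$, with factor $a=e^\alpha$ and $P_\varepsilon a=e^\beta$. Use the identity $|x|^2p_\varepsilon=d\varepsilon p_\varepsilon+\varepsilon^2\Delta p_\varepsilon$ and integrate by parts. This gives
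$$E|X-Y|^2=d\varepsilon-\varepsilon^2\int\nabla\alpha\cdot\nabla\beta\,d\rho_k.$$
We also have $T_k-\mathrm{Id}=\mathrm{Id}-B_{\rho_k,\varepsilon}=-\varepsilon\nabla\beta$, and $2E[X\cdot(X-Y)]=E|X-Y|^2$. Therefore
$$\int|x|^2(\rho_{k+1}-\rho_k)\,dx=d\varepsilon+\varepsilon^2\int\nabla\beta\cdot\nabla(\beta-\alpha)\,d\rho_k .$$

Write $u=u(k\varepsilon)$. Lemma 8 and the bound $f_k=O_s(\varepsilon^2)$ give
$$\beta=u/2+O_s(\varepsilon),\qquad\beta-\alpha=2\phi[f_k]-f_k=\varepsilon U_w+O_s(\varepsilon^2).$$
Furthermore,
$$\int\nabla u\cdot\nabla U_w\,e^u=\frac14\sum_i\int\partial_iu\,\operatorname{div}(e^u\nabla\partial_iu)=-\frac14\int|\nabla^2u|^2e^u.$$
So each step increases the second moment by
$$d\varepsilon-\frac{\varepsilon^3}8\int|\nabla^2u|^2e^u+O(\varepsilon^4).$$
The heat flow increases it by exactly $d\varepsilon$. The last integral is Lipschitz in time, so summing over the steps gives (5).

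The integral is positive, because the logarithm of a probability density is never affine. Finally, $W_2$ dominates the difference of the square roots of the second moments. This gives the lower bound of order $\varepsilon^2$ and proves Theorem 2. ∎

### 3.7 Proof of Corollary 3

We have $|\nabla^j\lambda|\le C_j\lambda$, and hence
$$|\nabla^j(\mu*\lambda_\delta)|\le C_j\delta^{-j}\,\mu*\lambda_\delta.$$
For fixed $\delta$, the functions $\log(\mu*\lambda_\delta)$ therefore lie in a bounded subset of $\mathcal C$ that does not depend on $\mu$. The heat flow contracts $W_2$, and $W_2(\mu*\lambda_\delta,\mu)\le C\delta$. By Theorem 2,
$$W_2(\rho_k,P_{k\varepsilon}\mu)\le C_\delta\varepsilon^2+C\delta\qquad\text{for }\varepsilon\le\varepsilon_0(\delta),\ k\varepsilon\le t_*.$$
Now let $\delta(\varepsilon)\to0$ slowly enough. ∎

**Remark (Gaussian tails).** Formally linearize the heat scheme at the density $e^{2b\cdot x}$. The amplification factor has modulus $|1-2\zeta/(1+e^\zeta)|$, where $\zeta=\varepsilon(|\xi|^2/2-ib\cdot\xi)$. When $|b|\gg\varepsilon^{-1/2}$, the number $\zeta$ can be close to $i\pi$, and the factor is large. So one should not expect Proposition 9 to hold when $\nabla\log\rho_0$ is unbounded. Whether the scheme converges in $W_2$ for general unsmoothed data with Gaussian tails is not settled here.
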